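\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iE}{\mathcal{E}}

\begin{document}
\title[Graphs of generic and prevalent homeomorphisms]{The exact size of the graphs of generic and prevalent homeomorphisms}
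\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Mycielski, Balka, Elekes, Kiss and Po\'or proved that the prevalent homeomorphism of $[0,1]$ has a graph of length $2$. For $d\ge2$ they showed that the graph of the generic homeomorphism of $[0,1]^d$ has infinite $d$-dimensional Hausdorff measure, and that the same holds on a set which is not Haar null. We determine the Hausdorff measures of these graphs for every gauge function $\varphi$ and every $d\ge2$.

The generic graph has $\iH^\varphi$-measure zero if $\liminf_{r\downarrow0}\varphi(r)/r^d=0$, and non-$\sigma$-finite measure otherwise. In particular its Hausdorff dimension is $d$, including the open cases $d=4,5$. The prevalent graph has non-$\sigma$-finite $\iH^\varphi$-measure if and only if $\liminf_{r\downarrow0}\varphi(r)/r^{2d-2}>0$. It has no almost sure dimension: the values taken on sets that are not Haar null form exactly the interval $[2d-2,2d]$.

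Finally, the $\iH^d$-measure of the graph is lower semicontinuous if and only if $d\le2$. These results answer all four closing questions of the above authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $G_d=\Homeo([0,1]^d)$ for the Polish group of self-homeomorphisms of the cube with the topology of uniform convergence. There are two standard ways of saying that most elements of $G_d$ have a property. It holds for the \emph{generic} element if the exceptional set is meager, and for the \emph{prevalent} element if the exceptional set is small in the following sense.

\begin{definition}[Christensen \cite{Ch}]
A set $X\subseteq G_d$ is \emph{Haar null} if there are a Borel set $B\supseteq X$ and a Borel probability measure $\mu$ on $G_d$ with $\mu(gBh)=0$ for all $g,h\in G_d$.
\end{definition}

Banach observed that the generic element of $G_1$ has a graph of length $2$, and Mycielski \cite{My} asked about the prevalent element. Balka, Elekes, Kiss and Po\'or \cite{BEKP} showed that the answer is the same, and that higher dimensions behave differently.

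\begin{theorem}[{\cite[Theorems 6.2 and 6.3]{BEKP}}]\label{t:old}
For $d\ge2$ the set of $f\in G_d$ with $\iH^d(\graph(f))=\infty$ is co-meager and is not Haar null.
\end{theorem}

They also announced that $\dim_H\graph(f)=d$ for the generic $f$ when $d\ne4,5$, and they left four problems open.

\begin{question}[{\cite[Section 7]{BEKP}}]\label{q}
Let $d\ge2$.
\begin{enumerate}
\item Does the generic graph have non-$\sigma$-finite $\iH^d$-measure?
\item Does it have Hausdorff dimension $d$ when $d=4$ or $d=5$?
\item What are the $\iH^d$-measure and the dimension of the prevalent graph?
\item Is $f\mapsto\iH^d(\graph(f))$ lower semicontinuous on $G_d$?
\end{enumerate}
\end{question}

We answer all four. Our first theorem is the optimal form of the generic half of Theorem~\ref{t:old}. Gauge functions and compact catchers are defined in the next section.

\begin{theorem}\label{t:gen}
Let $d\ge2$ and let $\varphi$ be a gauge function.
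\begin{enumerate}
\item If $\liminf_{r\downarrow0}\varphi(r)/r^d=0$, then $\iH^\varphi(\graph(f))=0$ for the generic $f\in G_d$.
\item Otherwise, for the generic $f\in G_d$, the set $\graph(f|_U)$ has non-$\sigma$-finite $\iH^\varphi$-measure for every non-empty open $U\subseteq[0,1]^d$.
\end{enumerate}
In particular, the generic graph has Hausdorff dimension $d$ and non-$\sigma$-finite $\iH^d$-measure.
\end{theorem}

The other half of Theorem~\ref{t:old} is replaced by a trichotomy.

\begin{theorem}\label{t:prev}
Let $d\ge2$ and let $\varphi$ be a gauge function.
\begin{enumerate}
\item If $\liminf_{r\downarrow0}\varphi(r)/r^{2d-2}>0$, then the graph of the prevalent $f\in G_d$ has non-$\sigma$-finite $\iH^\varphi$-measure.
\item If $\liminf_{r\downarrow0}\varphi(r)/r^{2d-2}=0$ and $\lim_{r\downarrow0}\varphi(r)/r^{2d}=\infty$, then neither the set of $f$ with $\iH^\varphi(\graph(f))=0$, nor the set of $f$ whose graph has non-$\sigma$-finite $\iH^\varphi$-measure is Haar null. The latter set is compact catcher.
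\item If $\liminf_{r\downarrow0}\varphi(r)/r^{2d}<\infty$, then $\iH^\varphi(\graph(f))=0$ for every $f\in G_d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:dim}
Let $d\ge2$ and $s\ge0$. The set $\{f\in G_d:\dim_H\graph(f)=s\}$ fails to be Haar null if and only if $2d-2\le s\le2d$.
\end{theorem}

This contrasts with the additive group of continuous maps $[0,1]^d\to\R^d$, where the prevalent graph has dimension $2d$, see \cite{FH,BDE}. The answer to the last question depends on $d$.

\begin{theorem}\label{t:lsc}
The map $f\mapsto\iH^d(\graph(f))$ is lower semicontinuous on $G_d$ if and only if $d\le2$. For $d\ge3$ there is a convergent sequence $f_n\to f$ in $G_d$ with $\sup_n\iH^d(\graph(f_n))<\infty$ and $\dim_H\graph(f)>d$.
\end{theorem}

The exponents $d$ and $2d-2$ have a common source. Take fine grids in the domain and in the range, and suppose that $f$ never maps a point of a face of codimension $i$ to a point of a face of codimension $j$ with $i+j>k$. In Section~\ref{s:coll} we show that squeezing the cells moves the graph close to a $k$-dimensional polyhedron. For a single homeomorphism, general position gives $k=d$. This needs less than Lipschitz approximation, which fails in dimension $4$ by Donaldson and Sullivan \cite{DS}. For a random homeomorphism only the vertices can be controlled, which gives $k=2d-2$. In Section~\ref{s:prev} we show that nothing better is possible: there is a random homeomorphism $F$ such that, for any two fixed arcs $\gamma,\gamma'$, the set $F(\gamma)\cap\gamma'$ almost surely has no isolated point inside the cube.

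Several ingredients come from earlier work. Squeezing a set towards a polyhedron is a basic operation in \v{S}tan'ko's theory of embedding dimension, see \cite{Ed}. The general position result of the Appendix belongs to classical taming theory, compare \cite{Gl}; in dimension $4$ we prove it by a trick of Klee \cite{Kl}. The proof of Theorem~\ref{t:gen}(2) is in the spirit of Bruckner and Garg \cite{BG}. Lemma~\ref{l:hit} is a variant of a construction of Tsirelson \cite{Ts}, and radial twists were already used in \cite[Section 4]{BEKP}. The planar case of Theorem~\ref{t:lsc} is closely related to the theorem of D'Onofrio, Mal\'y, Sbordone and Schiattarella \cite{DMSS} that the graph of a planar BV homeomorphism is rectifiable and carries a current of multiplicity one. We give a direct proof, in which rectifiability is obtained from a topological lower bound, much as in \cite{BMW}.

\section{Preliminaries and notations}

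Let $I=[0,1]$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum norms, and $\|f\|=\sup_x|f(x)|_\infty$. The metric $\|f-g\|+\|f^{-1}-g^{-1}\|$ is complete on $G_d$. Lebesgue measure is denoted by $\lambda^n$, and $B(x,r)$ is a closed Euclidean ball. A \emph{box} is a product of closed intervals. For compact $Z\subseteq I^d$ let $G_d(Z)$ be the closed subgroup fixing $Z$ pointwise. Note that
\[
\graph(gfh^{-1})=(h\times g)(\graph(f)).
\]
A set $X\subseteq G_d$ is \emph{compact catcher} if every compact $\iK\subseteq G_d$ has a translate $g\iK h\subseteq X$. Such a set is not Haar null, because every Borel probability measure on $G_d$ gives positive mass to a compact set.

A \emph{gauge function} is a non-decreasing, right-continuous $\varphi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The associated Hausdorff measure and content are $\iH^\varphi$ and $\iH^\varphi_\infty$; they have the same null sets. We write $\iH^s$ when $\varphi(r)=r^s$. If $\liminf_{r\downarrow0}\varphi(r)/r^k=0$, then $k$-dimensional affine subspaces are $\iH^\varphi$-null. If this lower limit is positive, then $\iH^k\le C\iH^\varphi$ for some constant $C$.

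Enlarging the members of a cover slightly gives the first fact below. The second follows from Eilenberg's inequality \cite[Theorem 7.7]{Ma}, and the third from Brouwer's fixed point theorem.

\begin{fact}\label{f:open}
If $Y$ is compact and $\iH^\varphi_\infty(Y)<\eps$, then the same holds for a neighborhood of $Y$. Hence $\{f\in G_d:\iH^\varphi_\infty(\graph(f)\cap L)<\eps\}$ is open for every compact $L\subseteq I^{2d}$.
\end{fact}

\begin{fact}\label{f:eil}
If $Y\subseteq\R^n$ has $\sigma$-finite $\iH^k$-measure and $\pi\colon\R^n\to\R^k$ is Lipschitz, then $Y\cap\pi^{-1}(w)$ is countable for almost every $w\in\R^k$.
\end{fact}

\begin{fact}\label{f:br}
If a continuous map from a closed ball of radius $r$ in a finite-dimensional normed space to that space moves points by at most $\delta<r$, then its image contains the concentric ball of radius $r-\delta$.
\end{fact}

We will use Klee's trick \cite{Kl} in the following form.

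\begin{lemma}\label{l:klee}
Let $n\ge2$, let $E\subseteq(0,1)^n$ be compact, and let $e\colon E\to(0,1)^n$ be continuous. Assume that $x\mapsto x_1$ and $x\mapsto(e_2(x),\dots,e_n(x))$ are one-to-one on $E$. Then $e$ extends to some $H\in G_n(\partial I^n)$ with $\|H-\id\|\le\|e-\id\|$.
\end{lemma}

\begin{proof}
We correct the coordinates in the order $i=n,n-1,\dots,1$. At step $i$ the map
\[
w(x)=(x_1,\dots,x_{i-1},e_{i+1}(x),\dots,e_n(x))
\]
is one-to-one on $E$. By Tietze's theorem, $w(x)\mapsto(x_i,e_i(x))$ extends to a continuous map $(\alpha,\beta)$ from $I^{n-1}$ to the convex set $\{(s,t)\in(0,1)^2:|s-t|\le\|e-\id\|\}$, with value $(\frac12,\frac12)$ on $\partial I^{n-1}$. On the segment parallel to the $i$th axis over $w\in I^{n-1}$, apply the increasing homeomorphism of $I$ that sends $\alpha(w)$ to $\beta(w)$ and is affine on both sides of $\alpha(w)$. This gives an element of $G_n(\partial I^n)$ which changes only the $i$th coordinate, by at most $\|e-\id\|$. The composition of the $n$ steps is the required $H$.
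\end{proof}

\section{Collapsing along grids}\label{s:coll}

This section contains the construction behind our upper bounds.

\begin{definition}
An \emph{$m$-grid} in $I^n$ is a tuple $T$ of sets $T_i=\{\tau_i+j/m:0\le j<m\}$, where $\tau\in(0,1/m)^n$ is the \emph{shift}. Let $\nu_T(x)=\#\{i:x_i\in T_i\}$. The points with $\nu_T(x)=n$ are the \emph{vertices}. An \emph{$m$-collapse} of $I^n$ is a map $P=p_1\times\dots\times p_n$, where each $p_i\colon I\to I$ is continuous, non-decreasing and fixes the points $j/m$.
\end{definition}

A grid or collapse of $I^{2d}$ is the same as a pair of grids or collapses of $I^d$.

\begin{lemma}\label{l:coll}
Let $L\subseteq I^n$ be compact and let $T$ be an $m$-grid with $\nu_T\le k$ on $L$. Then there is an $m$-collapse $P$ such that $P(L)$ is covered by finitely many $k$-dimensional affine subspaces.
\end{lemma}

\begin{proof}
By compactness there is $\eta>0$ such that every $x\in L$ has at most $k$ coordinates $x_i$ within $\eta$ of $T_i$. Each interval $(j/m,(j+1)/m)$ contains a point of $T_i$, so we can choose $p_i$ with values in $\frac1m\Z$ outside the $\eta$-neighborhood of $T_i$. Then at least $n-k$ coordinates of each point of $P(L)$ lie in $\frac1m\Z$.
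\end{proof}

\begin{lemma}\label{l:loc}
Let $Q\subseteq I^d$ be a box and let $Z\subseteq I^d\setminus Q$ be compact, possibly empty. If $m$ is large enough, then for every $m$-collapse $P$ of $I^d$ and every $\delta\in(0,1)$ there is $h\in G_d(Z)$ such that $\|h-\id\|\le1/m$ and $|h(x)-P(x)|_\infty\le\delta$ whenever $h(x)\in Q$.
\end{lemma}

\begin{proof}
Let $Q^+=J_1\times\dots\times J_d$ be the union of those cubes $\prod_i[j_i/m,(j_i+1)/m]\subseteq I^d$ that meet $Q$. Let $q_i=p_i$ on $J_i$ and $q_i=\id$ elsewhere. Let $\chi_i$ be a continuous $[0,1]$-valued function of the coordinates other than $x_i$, which equals $1$ on $\prod_{j\ne i}J_j$ and vanishes outside the $1/m$-neighborhood of this set. Let $h_i$ replace $x_i$ by
\[
x_i+(1-\delta)\chi_i\cdot(q_i(x_i)-x_i).
\]
This expression is strictly increasing in $x_i$, so $h_i\in G_d$. For large $m$ each $h_i$ fixes $Z$. The composition $h=h_1\cdots h_d$ changes each coordinate once, by at most $1/m$. It maps $Q^+$ onto itself and equals $\delta\id+(1-\delta)P$ there. Since $h(x)\in Q$ implies $x\in Q^+$, we are done.
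\end{proof}

Combining the two lemmas with Fact~\ref{f:open} gives the following.

\begin{corollary}\label{c:coll}
Let $Z,Z'\subseteq I^d$ be compact, let $Q\subseteq I^d\setminus Z$ and $Q'\subseteq I^d\setminus Z'$ be boxes, and let $m$ be large enough. Assume that $L\subseteq I^{2d}$ is compact, $\nu_T\le k$ on $L$ for some $m$-grid $T$, and $\liminf_{r\downarrow0}\varphi(r)/r^k=0$. Then for every $\eps>0$ there are $h\in G_d(Z)$ and $g\in G_d(Z')$ within $1/m$ of the identity such that
\[
\iH^\varphi_\infty\big((h\times g)(L)\cap(Q\times Q')\big)<\eps.
\]
\end{corollary}

\section{Graphs of generic homeomorphisms}\label{s:gen}

Here we prove Theorem~\ref{t:gen}, answering the first two parts of Question~\ref{q}.

\begin{proof}[Proof of Theorem~\ref{t:gen}(1)]
By Fact~\ref{f:open} it suffices to show that
\[
\mathcal U=\{f\in G_d:\iH^\varphi_\infty(\graph(f))<\eps\}
\]
is dense for each $\eps>0$. Let $f\in G_d$, let $m$ be large, and let $T$ be an $m$-grid in $I^d$. For $1\le i\le d$ put $X_i=\{x:\nu_T(x)\ge i\}$. This is a polyhedron of dimension $d-i$, and $X_i\cap\partial I^d$ is empty or has dimension $d-i-1$. By Proposition~\ref{p:gp} of the Appendix there is $f'\in G_d$ with $\|f'-f\|<1/m$ and $f'(X_i)\cap X_j=\emptyset$ whenever $i+j=d+1$. In other words,
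\[
\nu_T(x)+\nu_T(f'(x))\le d\quad\text{for all }x\in I^d.
\]
Apply Corollary~\ref{c:coll} with $Z=Z'=\emptyset$, $Q=Q'=I^d$, $L=\graph(f')$ and $k=d$. We obtain $g,h$ within $1/m$ of the identity with $gf'h^{-1}\in\mathcal U$. These maps tend to $f$ as $m\to\infty$.
\end{proof}

For the second part write the points of $I^d$ as $(t,a)\in I\times I^{d-1}$, and let $f_1$ be the first coordinate function of $f$. For an interval $J=[t,t']\subseteq I$ with rational endpoints let
\[
C_J(f)=\{(a,b)\in I^{d-1}\times I:(f_1(t,a)-b)(f_1(t',a)-b)<0\}.
\]
Define $C_J^*(f)$ in the same way with $\le$ in place of $<$. Let $D_J(f)$ be the union of the sets $C_{J'}(f)\cap C_{J''}(f)$ over all pairs of disjoint such intervals $J',J''\subseteq J$.

\begin{lemma}\label{l:split}
For the generic $f\in G_d$ we have $\lambda^d(C_J^*(f)\setminus D_J(f))=0$ for all $J$.
\end{lemma}

\begin{proof}
Fix $J$. The set of triples $(f,a,b)$ with $(a,b)\in C_J^*(f)\setminus D_J(f)$ is closed, so the measure in question is upper semicontinuous in $f$. It remains to make it arbitrarily small by a small perturbation of a given $f$.

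Take a fine partition $t_0<\dots<t_m$ of $J$ by rational points, and a large integer $N$. Let $\theta\in G_2(\partial I^2)$ act on $[1/N,1-1/N]^2$ as the rotation by $\pi$ about the center. Let $\Psi\in G_d$ act in the first two coordinates as an affine copy of $\theta$ on each rectangle $[t_{j-1},t_j]\times[(k-1)/N,k/N]$, and as the identity elsewhere. Then $g=f\Psi$ is close to $f$. It agrees with $f$ on the hyperplanes $t=t_j$, so $C_J^*(g)=C_J^*(f)$.

Put $s_j=t_{j-1}+(t_j-t_{j-1})/N$ and $s_j'=t_j-(t_j-t_{j-1})/N$. For $a$ outside a set of measure $2/N$, and for all $j$,
\[
|\Psi(s_j,a)-(t_j,a)|_\infty\le1/N,\qquad|\Psi(s'_j,a)-(t_{j-1},a)|_\infty\le1/N.
\]
Let $\omega_N$ be the modulus of continuity of $f_1$ at $1/N$. Outside a set of pairs $(a,b)$ of measure at most $2/N+2(m+1)\omega_N$, we have in addition $|f_1(t_j,a)-b|>\omega_N$ for all $j$. If such a pair lies in $C_J^*(f)$, then $f_1(\cdot,a)-b$ has opposite signs at $t_{j-1}$ and $t_j$ for some $j$. The signs of $g_1(\cdot,a)-b$ then alternate at $t_{j-1}<s_j<s_j'<t_j$, so $(a,b)\in D_J(g)$. Letting $N\to\infty$ finishes the proof.
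\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}(2)]
It is enough to consider $\varphi(r)=r^d$. The generic $f$ satisfies Lemma~\ref{l:split}, and also its versions in which another coordinate of the domain plays the role of $t$. Let $U$ be open and non-empty. The function $f_1$ is not constant on any open set, so it takes different values at the ends of some segment in $U$ parallel to an axis, say the first one. Hence there are $J$ and a non-empty open set $O\subseteq C_J(f)$ such that $J\times\{a\}\subseteq U$ whenever $(a,b)\in O$.

For almost every $(a,b)\in O$, repeated use of the lemma gives a binary tree of nested closed intervals in $J$, pairwise disjoint on each level, each of which contains a solution of $f_1(t,a)=b$. So this equation has uncountably many solutions in $J$. Now apply Fact~\ref{f:eil} to $\pi(x,y)=(x_2,\dots,x_d,y_1)$.
\end{proof}

\section{Graphs of prevalent homeomorphisms}\label{s:prev}

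Our aim in this section is Theorem~\ref{t:prev}(1). For $a\in I^{d-1}$ let $\ell_a=I\times\{a\}$.

\begin{theorem}\label{t:rand}
Let $d\ge2$. There is a random element $F$ of $G_d$ with the following properties.
\begin{enumerate}
\item For any two non-degenerate continua $\gamma,\gamma'\subseteq I^d$, almost surely $F(\gamma)\cap\gamma'$ has no isolated point in $(0,1)^d$.
\item For any $g,h\in G_d$, almost surely the set of pairs $(a,b)$ for which $gFh(\ell_a)\cap\ell_b$ meets $(0,1)^d$ has positive $\lambda^{2d-2}$-measure.
\end{enumerate}
\end{theorem}

We begin with a random function of one variable.

\begin{lemma}\label{l:hit}
There is a random continuous function $u\colon[\frac12,1]\to I$, ranging over a compact set of functions and vanishing at both endpoints, such that
\[
\PP(\graph(u)\cap K\ne\emptyset)\ge\tfrac12
\]
for every compact $K\subseteq[\frac12,1]\times I$ whose first projection is $[\frac12,1]$.
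\end{lemma}

\begin{proof}
Identify $\{1,2,3,4\}^{\N}$ with a Cantor set $\Lambda\subseteq(\frac12,1)$. Attach independent fair bits $\omega_\sigma\in\{0,1\}$ to the non-empty finite words $\sigma$. Let $u(t)=\sum_{j\ge1}2^{-j}\omega_{t|j}$ for $t\in\Lambda$, let $u(\frac12)=u(1)=0$, and interpolate affinely. Then $u$ depends continuously on $\omega$, so it ranges over a compact set.

Fix $k$. For each word $\sigma$ of length $k$ choose $(t_\sigma,y_\sigma)\in K$ with $t_\sigma\in\Lambda$ extending $\sigma$. Let $A_\sigma$ be the event that $\omega_{\sigma|1},\dots,\omega_{\sigma|k}$ are the first $k$ digits of a fixed binary expansion of $y_\sigma$, and let $X$ count the events $A_\sigma$ that occur. Then $\mathbb EX=2^k$. At most $4^{2k-j}$ pairs $(\sigma,\tau)$ have a longest common prefix of length $j$, and for these $\PP(A_\sigma\cap A_\tau)\le2^{j-2k}$. Thus $\mathbb EX^2\le2\cdot4^k$, and $\PP(X>0)\ge\frac12$ by the Cauchy--Schwarz inequality. If $X>0$, then the distance between $\graph(u)$ and $K$ is at most $2^{-k}$. Let $k\to\infty$.
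\end{proof}

By the Hahn--Mazurkiewicz theorem there is a continuous surjection $R\colon I\to SO(d)$ with $R(0)=\id$. The \emph{random twist} of a ball $B=B(c,\rho)$ is the homeomorphism defined by
\[
\Theta(x)=c+R\big(u(|x-c|/\rho)\big)(x-c)\quad\text{if }\rho/2\le|x-c|\le\rho,
\]
and $\Theta(x)=x$ otherwise. Let $\frac12B$ denote the open ball of radius $\rho/2$ about $c$.

\begin{corollary}\label{c:hit}
Let $\gamma_1,\gamma_2$ be continua that meet both $\frac12B$ and the complement of $B$. With probability at least $\frac12$, the set $\Theta(\gamma_1)\cap\gamma_2$ meets $B\setminus\frac12B$.
\end{corollary}

\begin{proof}
Let $K$ consist of the pairs $(t,y)\in[\frac12,1]\times I$ for which some $x\in\gamma_1$ satisfies $|x-c|=t\rho$ and $c+R(y)(x-c)\in\gamma_2$. Both continua meet each of these spheres, and $SO(d)$ acts transitively on them. So Lemma~\ref{l:hit} applies to $K$.
\end{proof}

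\begin{proof}[Proof of Theorem~\ref{t:rand}]
We define independent random homeomorphisms $\Theta_n$, using radii $\rho_n\le2^{-n}$. With probability $\frac12$ let $\Theta_n=\id$. Otherwise choose $v$ uniformly from $\frac{\rho_n}d\{0,\dots,3d-1\}^d$, and apply the random twist, with one common $u$, in each of the disjoint balls $B(c,\rho_n)\subseteq(0,1)^d$ with $c\in v+3\rho_n\Z^d$. A given point farther than $2\rho_n$ from $\partial I^d$ lies in $\frac12B$ for one of these balls $B$, for at least one value of $v$. Put $p=\frac14(3d)^{-d}$.

Let $F_n=\Theta_n\cdots\Theta_1$. Each $F_n$ ranges over a compact subset of $G_d$, and $\Theta_n$ moves points by at most $2\rho_n$. So we can choose the radii inductively such that always $\|F_n^{-1}-F_{n-1}^{-1}\|\le2^{-n}$. Then $F_n$ converges in $G_d$ to some $F$, and all possible values of all the maps $F_n^{-1}$ form an equicontinuous family. We have
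\[
F=A_n\Theta_nF_{n-1},
\]
where $A_n$ depends only on $(\Theta_k)_{k>n}$ and $\|A_n-\id\|\le2^{1-n}$.

Let $\PP_n$ denote conditional probability given $(\Theta_k)_{k\ne n}$. Suppose that an event $\iE$ determined by $F$ satisfies
\begin{equation}\label{e:levy}
\PP_n(\iE)\le1-p\quad\text{for all large }n.
\end{equation}
Then $\PP(\iE\mid\Theta_1,\dots,\Theta_{n-1})\le1-p$ as well, so $\PP(\iE)=0$ by L\'evy's zero-one law.

(1) Fix an open cube $V\subseteq(0,1)^d$ and a closed cube $V_0\subseteq V$. Let $\iE$ be the event that $F(\gamma)\cap\gamma'\cap V$ consists of one point, and this point lies in $V_0$. Countably many such events cover the event in question, so it suffices to verify \eqref{e:levy}. Put $\gamma_1=F_{n-1}(\gamma)$ and $\gamma_2=A_n^{-1}(\gamma')$. Then
\[
F(\gamma)\cap\gamma'=A_n(\Theta_n(\gamma_1)\cap\gamma_2).
\]
If $A_n(\gamma_1\cap\gamma_2)$ misses $V_0$, then $\iE$ fails whenever $\Theta_n=\id$, so $\PP_n(\iE)\le\frac12$.

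Otherwise pick $z\in\gamma_1\cap\gamma_2$ with $A_n(z)\in V_0$. For $n$ beyond a deterministic bound, $B(z,2\rho_n)\subseteq(0,1)^d$, the map $A_n$ sends this ball into $V$, and both $\gamma_i$ have diameter greater than $2\rho_n$. With probability at least $2p$ some ball $B$ with $z\in\frac12B$ is twisted. Given this, $\Theta_n(z)=z$, and by Corollary~\ref{c:hit} the set $\Theta_n(\gamma_1)\cap\gamma_2$ has a second point in $B$ with probability at least $\frac12$. Then $\iE$ fails, which proves \eqref{e:levy}.

(2) Let $\iE$ be the event that the set of pairs is null. For large $n$ fix a ball $B$ that is twisted by $\Theta_n$ with probability $2p$. Let $O$ be the set of $(a,b)$ for which both arcs $F_{n-1}h(\ell_a)$ and $A_n^{-1}g^{-1}(\ell_b)$ meet $\frac12B$. It is non-empty and relatively open. These arcs end on $\partial I^d$, so Corollary~\ref{c:hit} applies to each $(a,b)\in O$. By Fubini's theorem, given that $B$ is twisted, the expected proportion of $O$ that yields an intersection in $B$ is at least $\frac12$. So this proportion is positive with probability at least $\frac12$, and \eqref{e:levy} follows.
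\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prev}(1)]
Let $\mathcal B$ be the set of $f\in G_d$ such that, for a set of pairs $(a,b)$ of positive measure, $f(\ell_a)\cap\ell_b\cap(0,1)^d$ is non-empty and has no isolated point. The compact set $f(\ell_a)\cap\ell_b$ is a Borel function of $(f,a,b)$, and the stated condition on it is Borel. Hence $\mathcal B$ is Borel by \cite[Theorem 17.25]{Ke}.

Let $g,h\in G_d$. Apply Theorem~\ref{t:rand}(1) to $\gamma=h(\ell_a)$ and $\gamma'=g^{-1}(\ell_b)$. Together with Fubini's theorem and Theorem~\ref{t:rand}(2), this gives $gFh\in\mathcal B$ almost surely. Thus $\mathcal B$ is prevalent.

A non-empty locally compact metric space without isolated points is uncountable. So for $f\in\mathcal B$ the map $\pi(x,y)=(x_2,\dots,x_d,y_2,\dots,y_d)$ has uncountable fibers in $\graph(f)$ over a set of positive measure. By Fact~\ref{f:eil} the graph has non-$\sigma$-finite $\iH^{2d-2}$-measure, and the same follows for $\iH^\varphi$.
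\end{proof}

\section{Small and large graphs on Haar positive sets}\label{s:amb}

We now complete the proof of Theorem~\ref{t:prev} and prove Theorem~\ref{t:dim}. The first lemma makes almost all graphs small away from a prescribed set $Z\times Z'$.

\begin{lemma}\label{l:small}
Let $\mu$ be a Borel probability measure on $G_d$. Let $Z,Z'\subseteq I^d$ be compact, and let $Q\subseteq I^d\setminus Z$ and $Q'\subseteq I^d\setminus Z'$ be boxes. Assume one of the following.
\begin{enumerate}[(a)]
\item $A=Q$ and $\liminf_{r\downarrow0}\varphi(r)/r^{2d-2}=0$.
\item $A=Z$, $\iH^\varphi(Z\times I^{d-1})=0$, and $Y=\{y:\mu(\{f:y\in f(Z)\})=0\}$ is dense in $I^d$.
\end{enumerate}
Then for the generic $(h,g)\in G_d(Z)\times G_d(Z')$ we have
\[
\iH^\varphi\big(\graph(gfh^{-1})\cap(A\times Q')\big)=0\quad\text{for $\mu$-almost every }f.
\]
\end{lemma}

\begin{proof}
For $\eps>0$ let $\mathcal V$ be the set of pairs $(h,g)$ with
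\[
\mu\big(\{f:\iH^\varphi_\infty(\graph(gfh^{-1})\cap(A\times Q'))<\eps\}\big)>1-\eps.
\]
It is open by Fact~\ref{f:open} and Fatou's lemma, and it suffices to prove that it is dense. The hypotheses are preserved if $\mu$ is replaced by its image under $f\mapsto g_0fh_0^{-1}$ with $(h_0,g_0)\in G_d(Z)\times G_d(Z')$. So we only need elements of $\mathcal V$ within $1/m$ of $(\id,\id)$ for large $m$.

(a) Let $S,T$ be $m$-grids in $I^d$. If $\nu_S(x)+\nu_T(y)\ge2d-1$, then one of $x,y$ is a vertex and the other lies on a hyperplane of its grid. For a fixed $f$ and almost every pair of shifts, this happens at no point of $\graph(f)$. By Fubini's theorem we can fix $S,T$ that work for $\mu$-almost every $f$. Choose a compact set $\iK$ of such maps with $\mu(\iK)>1-\eps$. Now apply Corollary~\ref{c:coll} to the compact set $L=\bigcup_{f\in\iK}\graph(f)$ with $k=2d-2$.

(b) The function $y\mapsto\mu(\{f:y\in f(Z)\})$ is upper semicontinuous, so $Y$ is a dense $G_\delta$ set. Hence some $m$-grid $T$ has all its vertices in $Y$. Choose a compact $\iK$ with $\mu(\iK)>1-\eps$ such that $L=\bigcup_{f\in\iK}f(Z)$ contains no vertex. Lemma~\ref{l:coll} with $k=d-1$ gives an $m$-collapse $P$ with $\iH^\varphi(Z\times P(L))=0$. By Lemma~\ref{l:loc} there is $g\in G_d(Z')$ within $1/m$ of the identity such that $g(L)\cap Q'$ lies in any prescribed neighborhood of $P(L)$. Fact~\ref{f:open} then gives $(\id,g)\in\mathcal V$.
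\end{proof}

Large graphs come from a coding lemma. Let $\Sigma=\{0,1\}^d$ and $\Omega=\Sigma^{\N}$.

\begin{lemma}\label{l:code}
Let $\iK\subseteq G_d$ be compact and let $\mu$ be a Borel probability measure on $G_d$. There are totally disconnected compact sets $E,E'\subseteq(0,1)^d$ and continuous maps $\xi\colon E\to\Omega$ and $\xi'\colon E'\to\Omega$ with the following properties.
\begin{enumerate}
\item The map $x\mapsto x_1$ is one-to-one on $E$ and on $E'$.
\item For each $f\in\iK$, the map $x\mapsto(\xi(x),\xi'(f(x)))$ sends $E\cap f^{-1}(E')$ onto $\Omega^2$.
\item The sets $\{y:\mu(\{f:y\in f(E)\})=0\}$ and $\{x:\mu(\{f:f(x)\in E'\})=0\}$ are dense in $I^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a dense sequence $(w_j)_{j\ge1}$ in $I^d$, and define the probability measures
\[
\vartheta(A)=\sum_j2^{-j}\mu(\{f:f^{-1}(w_j)\in A\}),\qquad\vartheta'(A)=\sum_j2^{-j}\mu(\{f:f(w_j)\in A\}).
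\]
We construct decreasing sequences $E_k,E_k'$, starting from $E_0=E_0'=I^d$. For $k\ge1$ each of them is a finite union of closed cubes in $(0,1)^d$, of diameter less than $1/k$ and with pairwise disjoint projections to the first axis. Every cube carries a label from $\Sigma$, so each point of $E_k$ or $E_k'$ has a sequence of $k$ labels. We require $\vartheta(E_k),\vartheta'(E_k')\le1/k$, and that some $r_k>0$ has the following property.
\begin{enumerate}
\item[$(*)$] For all $f\in\iK$ and $\alpha,\beta\in\Sigma^k$, the set of $x\in E_k\cap f^{-1}(E_k')$ such that $x$ has labels $\alpha$ and $f(x)$ has labels $\beta$ contains a ball of radius $r_k$.
\end{enumerate}

Given stage $k$, choose finitely many labelled points in the interior of $E_k$, with distinct first coordinates and none of them an atom of $\vartheta$. Choose them so densely that $\frac12B$ contains a point of each label for every ball $B\subseteq E_k$ of radius $r_k$. Let $E_{k+1}$ consist of sufficiently small cubes centered at these points. Each set in $(*)$ now contains a new cube of each label. Since the inverses of the maps in $\iK$ are equicontinuous, the images of the new cubes under the maps in $\iK$ contain balls of a common radius $r'>0$. Construct $E'_{k+1}$ in the same way from $E_k'$, $r'$ and $\vartheta'$. The equicontinuity of $\iK$ then provides $r_{k+1}$.

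Let $E=\bigcap_kE_k$ and $E'=\bigcap_kE_k'$, and let $\xi,\xi'$ list the labels. Property (1) is clear, (2) follows from $(*)$ by compactness, and (3) holds because $\vartheta(E)=\vartheta'(E')=0$.
\end{proof}

\begin{lemma}\label{l:large}
Let $d\ge2$ and let $\iK,E,E'$ be as above. Let $N,N_0\subseteq\N^+$ be disjoint infinite sets, and put $n(k)=\#(N\cap[1,k])$ and $n_0(k)=\#(N_0\cap[1,k])$. There are $g,h\in G_d$ such that $Z=h(E)$ and $Z'=g(E')$ satisfy the following.
\begin{enumerate}
\item For every $k$, both $Z$ and $Z'$ can be covered by $2^{d(n(k)+n_0(k))}$ cubes of side $2^{-k}$.
\item If $f\in\iK$ and $2^{2dn(k)}\varphi(2^{-k-1})\to\infty$, then $\graph(gfh^{-1})\cap(Z\times Z')$ has non-$\sigma$-finite $\iH^\varphi$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subseteq[\frac14,\frac34]$ be the Smith--Volterra--Cantor set scaled by $\frac12$. Its $2^k$ disjoint intervals of level $k$ have length between $2^{-k-2}$ and $2^{-k}$. Identify the points of $K$ with their binary addresses, and the points of $K^d$ with sequences of digits from $\Sigma$.

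Fix a continuous injection $c\colon E\to\{0,1\}^{\N}$, and define $e\colon E\to K^d$ as follows. The digits of $e(x)$ at the positions in $N$ spell $\xi(x)$. At the positions in $N_0$ every coordinate spells $c(x)$. All other digits are zero. Each coordinate function of $e$ is one-to-one, so Lemma~\ref{l:klee} extends $e$ to some $h\in G_d$. Define $g$ in the same way from $E'$ and $\xi'$. Then (1) is clear.

Let $\Pi\colon K^{2d}\to\Omega^2$ read the digits in $N$. By Lemma~\ref{l:code}(2), it maps the set in (2) onto $\Omega^2$. If $Y\subseteq K^{2d}$ has diameter in $(2^{-k-1},2^{-k}]$, then $Y$ meets at most $6^{2d}$ cubes of level $k$. So $\Pi(Y)$ has uniform outer measure at most $6^{2d}2^{-2dn(k)}$, which is $o(\varphi(\diam Y))$ as $k\to\infty$. Hence $\Pi$ maps sets of $\sigma$-finite $\iH^\varphi$-measure to null sets, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prev}(2) and (3)]
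Assume the hypotheses of (2). Apply Lemma~\ref{l:small}(a) with $Z=Z'=\emptyset$ and $Q=Q'=I^d$. For every $\mu$ we obtain $g,h$ with $\iH^\varphi(\graph(gfh^{-1}))=0$ for $\mu$-almost every $f$. So the first set is not Haar null.

Since $2^{2dk}\varphi(2^{-k-1})\to\infty$, we can choose an infinite set $N_0$ so sparse that $N=\N^+\setminus N_0$ is infinite and satisfies $2^{2dn(k)}\varphi(2^{-k-1})\to\infty$. Lemma~\ref{l:large}(2) shows that the second set is compact catcher.

For (3), note that $\graph(f)$ is compact and $\lambda^{2d}$-null. So it can be covered by $o(r^{-2d})$ sets of diameter $r$ as $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
The set is empty for $s>2d$, and it is Haar null for $s<2d-2$ by Theorem~\ref{t:prev}(1). Let $2d-2\le s\le2d$, let $\mu$ be a Borel probability measure on $G_d$, and fix a compact $\iK$ with $\mu(\iK)>0$. Apply Lemmas~\ref{l:code} and~\ref{l:large}, where $N$ has density $s/(2d)$ and $N_0$ has density zero. Then $Z$ and $Z'$ have upper box dimension at most $s/2$. Lemma~\ref{l:large}(2) applies to $\varphi(r)=r^t$ for each $0<t<s$, so
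\begin{equation}\label{e:dim}
\dim_H\big(\graph(gfh^{-1})\cap(Z\times Z')\big)=s\quad\text{for all }f\in\iK.
\end{equation}
Moreover, $Z\times I^{d-1}$ and $Z'\times I^{d-1}$ have dimension at most $s/2+d-1\le s$.

Let $\mu'$ be the image of $\mu$ under $f\mapsto gfh^{-1}$. Cover $I^d\setminus Z$ and $I^d\setminus Z'$ by countably many boxes $Q$ and $Q'$ contained in them. For each rational $t>s$ apply Lemma~\ref{l:small} with $\mu'$ and $\varphi(r)=r^t$. We use (a) for the sets $Q\times Q'$, (b) for the sets $Z\times Q'$, and (b) with the two factors interchanged for the sets $Q\times Z'$. The density assumptions hold by Lemma~\ref{l:code}(3). We obtain $h_1\in G_d(Z)$ and $g_1\in G_d(Z')$ such that
\[
\dim_H\big(\graph(g_1gfh^{-1}h_1^{-1})\setminus(Z\times Z')\big)\le s\quad\text{for $\mu$-almost every }f.
\]
The part of the graph inside $Z\times Z'$ is still the set in \eqref{e:dim}. So the whole graph has dimension $s$ for $\mu$-almost every $f\in\iK$. As $\mu$ was arbitrary, the proof is complete.
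\end{proof}

\section{Lower semicontinuity of the measure of graphs}\label{s:lsc}

This section proves Theorem~\ref{t:lsc}. Here we normalize $\iH^d$ to agree with Lebesgue measure on $\R^d$. For $d=1$ the length of the graph is a supremum of continuous functions of $f$, so we may assume $d\ge2$.

\begin{proof}[Proof of Theorem~\ref{t:lsc} for $d\ge3$]
Let $C\subseteq[\frac13,\frac23]$ and $D\subseteq I$ be symmetric self-similar Cantor sets with two pieces, of ratios $\frac13$ and $\frac19$ respectively. Then $\dim_HC=\log_32>\frac12$, while $C\times D$ has box dimension $\frac32\log_32<1$. Cover $C\times D$ by finitely many discs with small sum of radii, and take the maximum of the corresponding bump functions. This gives Lipschitz functions $\chi\colon I^2\to I$ with
\begin{equation}\label{e:cap}
\chi=1\text{ on }C\times D,\qquad\textstyle\int(\chi+|\nabla\chi|)\text{ arbitrarily small}.
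\end{equation}

Let $(\alpha,\beta)\colon D\to[0,\frac1{10}]^2$ be a continuous surjection. Choose Lipschitz functions $w_k\colon I\to\R$ with $\sum_k\|w_k\|\le\frac14$ such that on $D$ the terms of odd index sum to $\alpha$ and those of even index sum to $\beta$. Let $\kappa(t)=\min\{3t,1,3-3t\}$, and let $e_1,e_2$ be the first two basis vectors. For functions $\chi_k$ as in \eqref{e:cap} and $0\le n\le\infty$ put
\begin{align*}
S_n(z)&=z+\kappa(z_1)\sum_{k\le n,\ k\text{ odd}}\chi_k(z_2,z_3)w_k(z_3)\,e_1,\\
S'_n(z)&=z+\kappa(z_2)\sum_{k\le n,\ k\text{ even}}\chi_k(z_1,z_3)w_k(z_3)\,e_2.
\end{align*}
These are elements of $G_d$, and $f_n=S_n'S_n^{-1}$ converges to $f=S_\infty'S_\infty^{-1}$.

For finite $n$ the graph of $f_n$ is parametrized by the injective Lipschitz map $W_n=(S_n,S_n')$. The derivatives of $W_n$ and $W_{n-1}$ differ in a single row. So their $d\times d$ minors differ by at most $c_n(\chi_n+|\nabla\chi_n|)$, where $c_n$ depends only on $d$, $w_n$ and $W_{n-1}$. By the area formula and \eqref{e:cap} we can choose $\chi_n$ inductively so that
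\[
\iH^d(\graph(f_n))\le\iH^d(\graph(f_{n-1}))+2^{-n}.
\]

On the other hand, for $z\in C\times C\times D\times I^{d-3}$ the point $(x,y)=(z+\alpha(z_3)e_1,z+\beta(z_3)e_2)$ lies on $\graph(f)$. Hence the image of $\graph(f)$ under the linear map
\[
(x,y)\mapsto(y_1,x_2,x_1-y_1,y_2-x_2,x_4,\dots,x_d)
\]
contains $C\times C\times[0,\frac1{10}]^2\times I^{d-3}$. Thus $\dim_H\graph(f)\ge d-1+2\log_32>d$.
\end{proof}

For the planar case we need two lemmas.

\begin{lemma}\label{l:low}
Let $g\in G_2$ and $z\in\graph(g)$, and assume that $Q=z+[-r,r]^4\subseteq(0,1)^4$. Let $A$ be an orthogonal map of $\R^4$ with $|Aw-w|_\infty\le|w|_\infty/20$ for all $w$. Then one of the six coordinate projections $\R^4\to\R^2$ maps $A(\graph(g)\cap Q)$ onto a set of area at least $r^2/144$.
\end{lemma}

\begin{proof}
Translate and rescale so that $z=0$ and $r=1$, and let $S$ be the square on which $g$ is now defined. Write $A(x,g(x))=(u(x),v(x))$. On the set $W=\{x:|x|_\infty,|g(x)|_\infty\le1\}$, the maps $u$ and $v$ are within $\frac1{20}$ of $\id$ and $g$. If $W\supseteq[-\frac14,\frac14]^2$, then $u(W)\supseteq[-\frac15,\frac15]^2$ by Fact~\ref{f:br}, and we are done. The case $g(W)\supseteq[-\frac14,\frac14]^2$ is symmetric.

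Otherwise there are points $p,q$ with $|p|_\infty,|g(q)|_\infty\le\frac14$ and $|g(p)|_\infty,|q|_\infty>1$. Form a loop from four paths: from $0$ to $p$ in $\{|x|_\infty\le\frac14\}$, then to $\partial S$ in $\{|g|_\infty>1\}$, then to $q$ in $\{|x|_\infty>1\}$, and back to $0$ in $\{|g|_\infty\le\frac14\}$. Extend this loop to a continuous map from a square into $S$, with the four paths as its sides.

Extend $|u|_\infty$ and $|v|_\infty$ from $W$ to continuous functions $U,V$ on $S$ that stay within $\frac1{20}$ of $|x|_\infty$ and $|g|_\infty$. Let $s,t\in[\frac13,\frac23]$. Then $U-s$ has opposite signs on the first and third paths, and $V-t$ on the second and fourth. The Poincar\'e--Miranda theorem gives $x$ with $U(x)=s$ and $V(x)=t$, and necessarily $x\in W$. So the sixteen sets $(\pm u_i,\pm v_j)(W)$ cover $[\frac13,\frac23]^2$.
\end{proof}

\begin{lemma}\label{l:blow}
Let $\Gamma_k\subseteq\R^4$ be graphs of homeomorphisms $g_k$ between squares, whose domains and ranges eventually contain each compact subset of $\R^2$. If $\Gamma_k$ converges locally in the Hausdorff sense to a two-dimensional linear subspace $V$, then
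\[
\liminf_k\iH^2(\Gamma_k\cap B(0,1))\ge\pi.
\]
\end{lemma}

\begin{proof}
It suffices to show that the orthogonal projection of $\Gamma_k\cap B(0,2)$ to $V$ covers the unit disc of $V$ up to a set of area $o(1)$.

Suppose that $V$ is the graph of a linear map $L$. For any closed disc $\Delta$ about $0$, the graph of $g_k|_\Delta$ is connected, contains points tending to $0$, and eventually misses $\{(x,y):x\in\Delta,\ |y-Lx|=\eps\}$. So $g_k\to L$ locally uniformly, and Fact~\ref{f:br} gives the claim. The case when $V$ is a graph over the second factor is symmetric.

Otherwise $V$ is a product of two lines. After rotating each factor we may assume $V=\{x_2=y_2=0\}$. Let $P_k$ be the set of pairs $(x_1,y_1)$ with $(x,y)\in\Gamma_k\cap[-1,1]^4$. Fix $s_1<s_2$ and $t_1<t_2$ in $[-1,1]$, and let
\[
R=[s_1,s_2]\times[-1,1],\qquad R'=[t_1,t_2]\times[-1,1].
\]
For large $k$ the set $\Gamma_k$ meets $R\times R'$, but not at any point with $|x_2|=1$ or $|y_2|=1$. Thus the closed Jordan domains $g_k(R)$ and $R'$ meet, and neither contains the other. So their boundaries meet, and one of the four points $(s_i,t_j)$ lies in $P_k$.

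Let $\chi_k$ be the indicator function of $[-1,1]^2\setminus P_k$. We have shown that $\prod_{i,j}\chi_k(s_i,t_j)\to0$ almost everywhere on $[-1,1]^4$, so the average of this product tends to $0$. By two applications of the Cauchy--Schwarz inequality, this average is at least the fourth power of the average of $\chi_k$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lsc} for $d=2$]
Let $f_n\to f$ in $G_2$ with $\iH^2(\graph(f_n))\to M<\infty$. We may assume that the measures $\mu_n=\iH^2|_{\graph(f_n)}$ converge weakly to a measure $\mu$ of mass $M$. The graph of $f$ over $\partial I^2$ has finite length. So it suffices to prove $\iH^2(\Gamma)\le M$, where $\Gamma$ is the graph over $(0,1)^2$. We use the following density theorem \cite[Theorem 2.56]{AFP}: if $\limsup_{r\downarrow0}\mu(B(z,r))/(\pi r^2)\ge c$ for all $z$ in a Borel set $Y$, then $\mu(Y)\ge c\iH^2(Y)$.

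Lemma~\ref{l:low}, applied to $f_n$ with $A=\id$, shows that the upper density of $\mu$ is bounded below on $\Gamma$ by an absolute constant. Hence $\iH^2(\Gamma)<\infty$. Split $\Gamma$ into a rectifiable Borel set $\Gamma_r$ and a purely unrectifiable set $\Gamma_u$. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, there is an orthogonal $A$ close to the identity such that all six coordinate projections of $A(\Gamma_u)$ are null. By Lemma~\ref{l:low}, $\Gamma_r$ then has positive lower density at every point of $\Gamma$. But it has density zero at almost every point of $\Gamma_u$, see \cite[Theorem 6.2]{Ma}. So $\iH^2(\Gamma_u)=0$.

Thus for $\iH^2$-almost every $z\in\Gamma$, the measures $\iH^2|_{(\Gamma-z)/r}$ converge weakly to $\iH^2|_V$ for some plane $V$ as $r\downarrow0$, see \cite[Theorem 2.83]{AFP}. By the uniform lower bound of Lemma~\ref{l:low}, the sets $(\Gamma-z)/r$ also converge to $V$ locally in the Hausdorff sense. Take $r_k\downarrow0$, and choose $n_k$ with
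\[
\|f_{n_k}-f\|\le r_k/k,\qquad\mu_{n_k}(B(z,r_k))\le\mu(B(z,r_k))+r_k^2/k.
\]
Lemma~\ref{l:blow} applies to $\Gamma_k=(\graph(f_{n_k})-z)/r_k$. It shows that $\mu$ has upper density at least $1$ at $z$. The density theorem now gives $\iH^2(\Gamma)\le\mu(\Gamma)\le M$.
\end{proof}

\section{Concluding remarks and open problems}

For $s=2d$ the set in Theorem~\ref{t:dim} is compact catcher by Lemma~\ref{l:large}. For smaller $s$ our translates depend on a measure.

\begin{question}
Let $d\ge2$ and $2d-2\le s<2d$. Is $\{f\in G_d:\dim_H\graph(f)=s\}$ compact catcher?
\end{question}

By Theorem~\ref{t:gen}, homeomorphisms with a $4$-dimensional graph are dense in $G_4$, although Lipschitz approximation fails there. Our method does not decide the following intermediate problem.

\begin{question}
Is $\{f\in G_4:\iH^4(\graph(f))<\infty\}$ dense in $G_4$?
\end{question}

\section{Appendix (a general position result)}

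It remains to prove the statement used in Section~\ref{s:gen}. All polyhedra are compact, and PL means piecewise linear.

\begin{proposition}\label{p:gp}
Let $d\ge2$ and let $A,B\subseteq I^d$ be polyhedra with $\dim A+\dim B<d$. If both meet $\partial I^d$, assume also that $\dim(A\cap\partial I^d)+\dim(B\cap\partial I^d)<d-1$. Then $\{f\in G_d:f(A)\cap B=\emptyset\}$ is open and dense.
\end{proposition}

We quote the following classical theorem. It is elementary for $n=1$. See \cite{Mo} for $n=2,3$, and \cite[Theorem 4.11.1]{Ru} together with \cite{Ki} for $n\ge5$; the deduction is spelled out in the Appendix of \cite{BEKP}.

\begin{theorem}\label{t:pl}
Let $n\ne4$, let $f\in\Homeo(\R^n)$, and let $\eps\colon\R^n\to(0,\infty)$ be continuous. There is a PL homeomorphism $g$ of $\R^n$ with $|g(x)-f(x)|<\eps(x)$ for all $x$.
\end{theorem}

The next lemma has no exceptional dimension.

\begin{lemma}\label{l:gp}
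Let $n\ge1$, let $f\in\Homeo(\R^n)$, and let $A,B\subseteq\R^n$ be polyhedra with $\dim A+\dim B<n$. For every continuous $\eps\colon\R^n\to(0,\infty)$ there is $g\in\Homeo(\R^n)$ with $g(A)\cap B=\emptyset$ and $|g(x)-f(x)|<\eps(x)$ for all $x$.
\end{lemma}

\begin{proof}
If $n\ne4$, we may assume that $f$ is PL by Theorem~\ref{t:pl}. The difference set $B-f(A)$ has dimension less than $n$, so $f(A)+v$ misses $B$ for some arbitrarily short vectors $v$. Compose $f$ with $y\mapsto y+\chi(y)v$, where $\chi$ is a compactly supported Lipschitz function equal to $1$ on $f(A)$.

For $n=4$ we find $g$ uniformly close to $f$, and equal to $f$ outside a compact set that does not depend on the accuracy. This statement is unchanged if $(f,A,B)$ is replaced by $(f^{-1},B,A)$, so we may assume $\dim A\le1$. After an affine change of coordinates in the domain, $A\subseteq(0,1)^4$ and $x\mapsto x_1$ is one-to-one on each simplex of $A$. Disjointness survives small perturbations, so we may treat the simplices one at a time. Thus let $A$ be a point or a segment.

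Approximate $f|_A$ by a PL map, and translate it slightly as above. We get $u\colon A\to\R^4$ close to $f|_A$ whose image misses $B$. Then $f^{-1}u$ is close to the inclusion of $A$, and its image misses the compact set $f^{-1}(B)$. Approximate $f^{-1}u$ by a PL map $e$ that still has these two properties, and whose last three coordinates embed $A$ in $\R^3$. This is possible by PL general position, since $2\dim A<3$. Lemma~\ref{l:klee} extends $e$ to a homeomorphism $H$ of $\R^4$ that is close to the identity and supported in $I^4$. Take $g=fH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gp}]
Openness is clear. Approximability with an arbitrary continuous error function does not depend on the choice of a compatible metric. So Lemma~\ref{l:gp} holds for homeomorphisms between any two spaces that are PL homeomorphic to $\R^n$.

Let $f\in G_d$ and write $\partial=\partial I^d$. If both $A$ and $B$ meet $\partial$, pick $w\in\partial\setminus(A\cup f^{-1}(B))$, and apply the lemma to $f\colon\partial\setminus\{w\}\to\partial\setminus\{f(w)\}$. Passing to one-point compactifications gives a homeomorphism $g_0$ of $\partial$, arbitrarily close to $f|_\partial$, with $g_0(A\cap\partial)\cap B=\emptyset$. Extend $g_0(f|_\partial)^{-1}$ radially from the center of the cube, and compose $f$ with this small homeomorphism. So in all cases we may assume that $f(A)\cap B$ misses $\partial$.

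There is now a cube $Q=[\delta,1-\delta]^d$ with $\delta>0$ that contains both $A\cap g^{-1}(B)$ and $g(A)\cap B$ for all $g\in G_d$ close enough to $f$. Apply the lemma in $(0,1)^d$ to $A\cap Q$ and $B\cap Q$, with a small error function that tends to zero at $\partial$. The resulting map, extended by $f$ on $\partial$, is an element $g$ of $G_d$ close to $f$ with $g(A)\cap B=\emptyset$.
\end{proof}

\end{document}
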